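# A Stiff 'Higgs' Amplitude Mode and the Existence of a Finite-Temperature Kauzmann Point at a First-Order Quantum Transition of Quaternion Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quaternion lattice field, with a 'Mexican hat' potential and a competing central well, is analysed rigorously in three and more dimensions. The coupling is nearest-neighbour, and quantum and thermal fluctuations are weak. We prove a first-order transition between a phase with long-range orientational order and a phase with decaying correlations. The transition extends from the classical regime down to absolute zero. If the 'Higgs' mass exceeds an explicit threshold, the transition line contains a Kauzmann point at positive temperature, where the two phases have exactly equal entropies. Its location is determined asymptotically. If the mass is below the threshold, there is no such point outside a vanishing window near absolute zero. The threshold is more than twice the mass of the disordered phase, so the Kauzmann point requires a stiff amplitude mode rather than a soft one.

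## I. Introduction

The entropy of an undercooled liquid extrapolates to that of its crystal at a positive temperature [1]. Where such an equality occurs on a line of phase coexistence, one speaks of a Kauzmann point [2]. The latent heat vanishes there although the transition remains discontinuous. On one side of the point, heating produces order, which is called inverse melting.

Gorham and Laughlin [3] proposed that the Kauzmann point is a first-order quantum transition of an $O(4)$ model for a quaternion order parameter. They attributed it to softening of the amplitude mode, and its finite temperature to a change in the topology of the ground state manifold. Their argument is an analogy with the superfluid/Mott-insulator transition. The recent two-field theory of Gorham Holden and Ali [4] gives a criterion for a first-order boundary, which its authors describe as a mean-field statement.

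Rigorous work covers parts of this picture. Long-range order is known for quantum anharmonic crystals and rotors [5], and a field-driven discontinuity for scalar quantum crystals [6]. First-order transitions are known for classical models with competing or narrow wells [7], for models close to mean-field theory [8], and for large quantum spins at positive temperature [9]. Inverse melting has been studied in spin models and lattice gases [10]. Competing phonon entropies are the usual explanation of the minimum in the melting curve of $^4$He, and the third law constrains the shape of first-order quantum phase boundaries [11]. We know of no proof of a Kauzmann point in a short-range quantum model with continuous symmetry, and of no criterion for one in terms of the Higgs mass.

The aim of this article is to supply both. We use a rotor whose amplitude is a dynamical variable, so that the Mexican hat and the Higgs mass are part of the Hamiltonian. Entropy always means the full equilibrium entropy. We do not claim that the disordered phase is a structural glass.

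## II. Order-to-Disorder First-Order Quantum Transition and Its Kauzmann Point

### A. Model and results

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L$ even and $d\ge3$. Each site carries $\Psi_x\in\mathbb R^N$, with $N\ge2$. The quaternion case is $N=4$. The Hamiltonian is

$$H=\sum_x\Big[-\frac{g^2}{2}\nabla_{\Psi_x}^2+U(\Psi_x)-\lambda|\Psi_x|^2\Big]+\frac12\sum_{\langle xy\rangle}|\Psi_x-\Psi_y|^2 .\tag{1}$$

The non-thermal parameter $g>0$ measures the kinetic energy, and $\lambda$ tilts the potential towards order. We take $U(\Psi)=u(|\Psi|^2)$, where $u$ is any polynomial that is positive on $[0,\infty)$ except for zeros at $0$ and $1$, with

$$m_0^2=2u'(0)>0,\qquad m_H^2=4u''(1)>0 .$$

The central well has $N$ modes of mass $m_0$. The rim $|\Psi|=1$ has $N-1$ Nambu-Goldstone modes and one Higgs mode of mass $m_H$.

The free energy per site $f(g,T,\lambda)$ has a thermodynamic limit by the standard subadditivity argument, and it is concave in $(g^2,T,\lambda)$. Write $\hat k^2=2\sum_i(1-\cos k_i)$, and let $\int_k$ be the normalized integral over the Brillouin zone. The harmonic free energies of the ordered and disordered phases are

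$$f_o=(N-1)F(0)+F(m_H),\qquad f_d=NF(m_0),$$

$$F(m)=T\int_k\log\Big[2\sinh\frac{g\sqrt{m^2+\hat k^2}}{2T}\Big].$$

Their difference has the form $\Delta=f_o-f_d=gD(\tau)$, with $\tau=T/g$. The harmonic entropy difference is $s_o-s_d=\sigma(\tau)=-D'(\tau)$.

Put $\eta=g+T$ and $\varepsilon=\eta+|\lambda|$. Positive constants $c,C$ and all $O(\cdot)$ terms depend only on $d$, $N$ and $u$.

**Theorem 1.** *There are $\eta_0,\lambda_0>0$ and a continuous function $\lambda_c(g,T)=\Delta+O(\eta^{3/2})$, defined for $g>0$, $T\ge0$, $\eta\le\eta_0$, such that the following hold for $|\lambda|<\lambda_0$.*

*(a) $f=\min(f_d,\,f_o-\lambda)+O(\varepsilon^{3/2})$, and $-\partial_\lambda f$ jumps by $1+O(\eta^{3/4})$ at $\lambda_c$. This includes $T=0$.*

*(b) If $T>0$ and $\lambda>\lambda_c$, then for all $x,y$,*
$$\liminf_{L\to\infty}\langle\Psi_x\cdot\Psi_y\rangle\ge1-C\varepsilon^{3/4}.$$

*(c) If $T>0$ and $\lambda<\lambda_c$, then $\limsup_L\langle|\Psi_x|^2\rangle\le C\varepsilon^{3/4}$ and*
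$$\limsup_{L\to\infty}|\langle\Psi_x\cdot\Psi_y\rangle|\le C\exp\big[-c(\eta|x-y|)^{1/7}\big].$$

These bounds are uniform, so they pass to limits at the transition and as $T\to0$.

Fix $g$ and a point $(T,\lambda_c)$ with $T>0$. Take Gibbs states on one side of the transition, let $L\to\infty$, and then let $(T',\lambda')$ approach the point, always along convergent subsequences. Such limits and their finite mixtures are the *ordered* or *disordered coexisting states*, according to the side. Their entropy per site $s$ and amplitude $w=\langle|\Psi_x|^2\rangle$ are the corresponding limits and averages. A *Kauzmann point* is a point at which an ordered and a disordered coexisting state have the same $s$.

Define the threshold $m_*$ by

$$\int_k\log(\hat k^2+m_*^2)=N\int_k\log(\hat k^2+m_0^2)-(N-1)\int_k\log\hat k^2 .\tag{2}$$

**Theorem 2.** *The threshold satisfies $m_*>\sqrt N\,m_0$, and the following hold for small $\eta$.*

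*(a) Every ordered and disordered pair of coexisting states satisfies*
$$s_{\rm ord}-s_{\rm dis}=\sigma(T/g)+O(\eta^{1/4}).$$

*(b) Let $m_H>m_*$. Then $\sigma$ has exactly one zero $\tau_K$ in $(0,\infty)$. It is positive below $\tau_K$ and negative above, and $D>0$ everywhere. For every small $\lambda>0$ there is a Kauzmann point at*
$$g_K=\frac{\lambda}{D(\tau_K)}+O(\lambda^{3/2}),\qquad T_K=\frac{\lambda\,\tau_K}{D(\tau_K)}+O(\lambda^{5/4}).\tag{3}$$
*Every Kauzmann point with $T/g\ge C\eta^{1/(4d)}$ satisfies $T/g=\tau_K+O(\eta^{1/4})$.*

*(c) Let $m_H<m_*$. Then $s_{\rm ord}>s_{\rm dis}$ whenever $T/g\ge C\eta^{1/(4d)}$, so this range contains no Kauzmann point.*

Both cases occur. For $u(\xi)=\frac12m_0^2\,\xi(1-\xi)^2(1+\alpha\xi)$ with $\alpha\ge0$, one has $m_H^2=4m_0^2(1+\alpha)$. For quaternions, the sextic Landau potential $\alpha=0$ falls under (c), and large $\alpha$ falls under (b).

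### B. Fluctuations about the mean value of the field

Put $b=g/T$, $\ell=b/\lceil b\rceil$ and $\delta=2^{-J}\ell$. By Trotter's formula, $\mathrm{Tr}\,e^{-H/T}$ and the equal-time expectations are the $J\to\infty$ limits of a classical system on $X=\Lambda\times(\delta\mathbb Z/b\mathbb Z)$. Its weight is $e^{-S/g}\prod_z(2\pi g\delta)^{-N/2}d\Psi_z$, where

$$S=\tfrac12\mathcal E(\Psi)+\delta\sum_{z\in X}V(\Psi_z),\qquad \mathcal E(\psi)=\sum_{e=vv'}c_e|\psi_v-\psi_{v'}|^2 .$$

Here $V=U-\lambda|\Psi|^2$, with $c_e=\delta$ on spatial edges and $c_e=1/\delta$ on temporal edges. Call the partition function $Z$. We always let $J\to\infty$ first and then $L\to\infty$, and estimates are meant in this regime. Distance on $X$ is the periodic maximum norm in $(x,t)$.

An overbar denotes the average over $X$. Set

$$\chi=\Psi-\overline\Psi,\qquad A=\overline{|\Psi|^2}.$$

Let $\gamma$ be the Gaussian field with weight $e^{-\mathcal E(\gamma)/2g}$ and constraint $\overline\gamma=0$. Gaussian domination [12] holds on even tori, for any single-site potential and for nearest-neighbour couplings that depend only on direction. It states that every linear functional $Y$ satisfies

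$$\langle e^{Y(\chi)}\rangle\le \exp\big[\tfrac12\operatorname{Var}Y(\gamma)\big].\tag{4}$$

The covariance of a component of $\gamma$ converges to $g\sum_{j\in\mathbb Z}G(x,t+jb)$. Here $G$ is the Green function of $\mathbb Z^d\times\mathbb R$, and $0\le G\le C(1+|x|+|t|)^{1-d}$. Comparing the sum with an integral, and using $g/b=T$ and $d\ge3$, gives

$$|\operatorname{Cov}(\gamma^\alpha_v,\gamma^\alpha_{v'})|\le\frac{C\eta}{1+\operatorname{dist}(v,v')}\tag{5}$$

for any fixed finite set of pairs. In particular,

$$\langle|\chi_z|^n\rangle\le C_n\eta^{n/2}.\tag{6}$$

### C. First-order nature of the transition

The idea of obtaining a forbidden range of an observable from (4) is due to Biskup and Chayes [8]. We combine it with a free energy estimate that is uniform in $T/g$.

Let $p$ be a point of $\{0\}\cup S^{N-1}$ nearest to $\overline\Psi$, and let $\rho=|\overline\Psi-p|$. If $n=\deg U$, then $U(\overline\Psi)\ge c(\rho^2+\rho^n)$.

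Expand $V$ about $\overline\Psi$. The linear term averages to zero, so

$$\overline{V(\Psi)}=U(\overline\Psi)-\lambda|p|^2+\tfrac12\overline{\chi\cdot U''(p)\chi}+\mathcal R .$$

Up to constants, $\mathcal R$ is bounded by averages of three kinds of terms:

- $|\chi|^j$, with $3\le j\le n$;
- $(\rho+\rho^{n-1})|\chi|^j$, with $2\le j\le n$;
- $|\lambda|(\rho+\rho^2+|\chi|^2)$.

For small $\lambda_0$, Young's inequality therefore gives

$$|\mathcal R|\le\tfrac12U(\overline\Psi)+W,\qquad W=C\Big(\varepsilon^2+\overline{|\chi|^3}+\overline{|\chi|^{n^2}}\Big).\tag{7}$$

For $\theta>0$, let $Z_\theta$ be the partition function of

$$S_\theta=\tfrac12\mathcal E(\chi)+bL^d\Big[\theta U(\overline\Psi)-\lambda|p|^2+\tfrac12\overline{\chi\cdot U''(p)\chi}\Big].$$

Given $\overline\Psi$, the field $\chi$ is Gaussian under $S_\theta$. The Hessian $U''(p)$ is $m_0^2I$ at the origin and $m_H^2pp^{\mathsf T}$ on the sphere. The momenta $k\ne0$ give the usual oscillator partition functions. The momentum $k=0$, including the integral over $\overline\Psi$ in each of the two regions, adds $O(\log L)$ to the logarithm at fixed parameters. Hence, for every $\theta>0$,

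$$-TL^{-d}\log Z_\theta\to\min(f_d,\,f_o-\lambda).$$

The mean of $W$ is $O(\varepsilon^{3/2})$ under $S$, by (6). The same holds under $S_\theta$, where the conditional covariance of $\chi$ is at most that of $\gamma$. Jensen's inequality, applied under $S_{3/2}$ and then under $S$, gives with (7)

$$\log Z\ge\log Z_{3/2}-\frac{L^d}{T}C\varepsilon^{3/2},$$

$$\log Z_{1/4}\ge\log Z+\frac{L^d}{T}\Big(\tfrac14\langle U(\overline\Psi)\rangle-C\varepsilon^{3/2}\Big).$$

Together these prove

$$f=\min(f_d,\,f_o-\lambda)+O(\varepsilon^{3/2}),\qquad\langle\rho^2\rangle\le C\varepsilon^{3/2}.\tag{8}$$

Since $A=|\overline\Psi|^2+\overline{|\chi|^2}$, it follows that

$$\big\langle\big|A-|p|^2\big|\big\rangle\le C\varepsilon^{3/4},\qquad |p|^2\in\{0,1\}.\tag{9}$$

Let $w_\pm(\lambda)$ be the one-sided values of $-\partial_\lambda f$. They are nondecreasing in $\lambda$. We have

$$\langle e^{hL^dA/T}\rangle=Z(\lambda+h)/Z(\lambda).$$

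By the exponential Chebyshev inequality, $A$ concentrates on $[w_-,w_+]$, with exponential tails. At a point of differentiability, $A$ therefore converges in $L^1$ to the slope, and (9) forces

$$\operatorname{dist}(w_\pm,\{0,1\})\le C\varepsilon^{3/4}.\tag{10}$$

Taking one-sided limits extends (10) to every $\lambda$.

Section II E shows independently that $|\Delta|\le C\eta$. Take $h=K\eta^{3/2}$ with $K$ a large constant, and $\eta_0$ small. By (8), the mean of $w_\pm$ is below $1/4$ on $[\Delta-h,\Delta]$ and above $3/4$ on $[\Delta,\Delta+h]$. By monotonicity and (10), the slope jumps across $1/2$ at a unique $\lambda_c$ within $h$ of $\Delta$. The jump is $1+O(\eta^{3/4})$.

In finite volume, the ground state energy per site exceeds the free energy per site by at most $Ts$. The entropy $s$ increases with $T$, so it stays bounded as $T\to0$, uniformly in $L$ and locally uniformly in $(g,\lambda)$. Thus $f$ extends continuously to $T=0$ as the ground state energy density.

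Slopes of converging concave functions converge at points of differentiability of the limit. This carries (10) to $T=0$. Applied on either side of $\lambda_c$, it also shows that $\lambda_c$ is continuous. Part (a) of Theorem 1 is proved.

Translation invariance and (6) give

$$\langle\Psi_z\cdot\Psi_{z'}\rangle=\langle A\rangle-\langle|\chi_z|^2\rangle+\langle\chi_z\cdot\chi_{z'}\rangle\ge\langle A\rangle-C\eta .$$

With (10), this proves part (b). The first bound in part (c) follows from $\langle|\Psi_x|^2\rangle=\langle A\rangle$ and (10).

### D. Absence of order on the disordered side

A small amplitude does not exclude weak long-range order, since droplets of the ordered phase are present near coexistence. We exclude it by a percolation argument.

Put $\mu^2=m_0^2/2$. Choose $r\in(0,1)$ and $\lambda_0$ so that $V-\frac12\mu^2|\Psi|^2$ is nondecreasing in $|\Psi|$ for $|\Psi|\le r$. Let $\mathcal S=\{A\le r^2/4\}$. On this event $|\overline\Psi|\le r/2$. For $\lambda<\lambda_c$ and small $\varepsilon$, Section II C gives $\langle A\,\mathbf 1_{\mathcal S^c}\rangle\to0$.

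Let $\phi$ be the first component of $\Psi$. Given $\Psi$, open each edge $e=vv'$ independently with probability

$$1-\exp[-2c_e(\phi_v\phi_{v'})_+/g].$$

This is the embedded random-cluster representation [13]. Given the open edges, $|\phi|$ and the other components, the signs of the clusters are independent and uniform. The event $\mathcal S$ does not depend on these signs. By $O(N)$ symmetry, (6) and the Cauchy–Schwarz inequality,

$$|\langle\Psi_z\cdot\Psi_{z'}\rangle|\le C\,\mathbb P(\mathcal S,\ z\leftrightarrow z')^{1/2}+o(1).\tag{11}$$

Set $R=\lceil1/\eta\rceil$ and $R_k=100^kR$. Let $E_k(z)$ be the event that an open path joins the ball $B(z,R_k)$ to the complement of $B(z,2R_k)$.

**Step 1: a tree of crossings.** We use the dyadic embedding method of Ráth [14]. For each $k$, fix a maximal $R_k$-separated subset of $X$.

A path realizing $E_{k+1}(z)$ has vertices whose distances from $z$ are within $1$ of $\frac43R_{k+1}$ and $\frac53R_{k+1}$. Choose points $z_1,z_2$ of the $k$-th set within $R_k$ of these vertices. Then $E_k(z_1)$ and $E_k(z_2)$ occur, and

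$$\operatorname{dist}(z_i,z)\le2R_{k+1},\qquad\operatorname{dist}(z_1,z_2)\ge29R_k .$$

There are at most $C$ choices for the pair.

Iterating, $E_n(z)$ implies that $E_0$ occurs at all $2^n$ leaves of one of at most $C^{2^n}$ binary trees. The leaves below a level-$k$ vertex lie within $3R_k$ of it. So if two leaves have their last common ancestor at level $k+1$, their balls $B_i=B(z_i,4R)$ are at least $15R_k$ apart. Consequently

$$\sum_{i'\ne i}\frac1{\operatorname{dist}(B_i,B_{i'})}\le\sum_{k\ge0}\frac{2^k}{15R_k}\le1 .\tag{12}$$

Call a leaf *large* if $|\Psi|>r$ somewhere in $B(z_i,3R)$, and *small* otherwise.

**Step 2: large leaves.** For any set $I$ of leaves, we claim that

$$\mathbb P(\mathcal S,\ \text{all }i\in I\text{ are large})\le\big(CR^{d+1}e^{-c/\eta}\big)^{|I|}.\tag{13}$$

On $\mathcal S$, a large leaf contains a vertex where some component of $\chi$ exceeds $r/(2\sqrt N)$ in modulus. Write this component as its value at the preceding multiple of $\ell$ in time, plus at most one dyadic time increment of each length $2^{-j}\ell$, $j\ge1$. It follows that $Y_i(\chi)>c_1$, for a constant $c_1>0$ and a functional $Y_i$ supported in $B_i$ of one of two forms:

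- at level $j=0$, plus or minus a component at a time in $\ell\mathbb Z$;
- at level $j\ge1$, $\pm2^{j/4}$ times an increment over a dyadic interval of length $2^{-j}\ell$.

Each leaf has at most $CR^{d+1}2^j$ candidates at level $j$.

Fix one candidate per leaf, of level $j_i$, and numbers $\theta_i>0$. By (5) and (12), the level-zero part of $\sum_i\theta_iY_i(\gamma)$ has variance at most $C\eta\sum\theta_i^2$.

For the other part, use $\operatorname{Var}Y(\gamma)=g\sup_\psi Y(\psi)^2/\mathcal E(\psi)$. A squared increment is at most the length of its interval times the contribution of that interval to $\mathcal E$. The intervals are disjoint, so this part has variance at most $g\ell\sum\theta_i^22^{-j_i/2}$.

Thus (4) gives

$$\mathbb P\big(Y_i(\chi)>c_1\text{ for all }i\in I\big)\le\prod_{i\in I}\exp\big(-c_1\theta_i+C\eta\,2^{-j_i/2}\theta_i^2\big).$$

The optimal $\theta_i$ makes each factor $\exp(-c2^{j_i/2}/\eta)$. Summing over the candidates proves (13).

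**Step 3: small leaves.** For any set $I$ of leaves, we claim that

$$\mathbb P\big(\text{all }i\in I\text{ are small and }E_0(z_i)\text{ occurs}\big)\le\big(C\eta^{-1}R^{d+1}e^{-cR}\big)^{|I|}.\tag{14}$$

The annuli $\Omega=B(z_i,2R)\setminus B(z_i,R)$ are conditionally independent given the field outside them, so it suffices to treat one. Condition on the field outside $\Omega$, assuming $|\Psi|\le r$ on the boundary $\partial\Omega$. Condition also on the other components in $\Omega$, and on $|\Psi|\le r$ throughout $\Omega$.

We compare with the scalar Gaussian field of mass $\mu$ in $\Omega$ whose boundary value is $+r$. The comparison uses positive association of absolute values, as in Ref. [15].

Let $a_v=|\phi_v|$. Let $\mathcal Z(a;\phi_{\partial\Omega})$ be the sum over signs in $\Omega$ of $\exp(\sum_ec_e\phi_v\phi_{v'}/g)$, where $e$ runs over the edges meeting $\Omega$. We use the Griffiths–Ginibre inequalities [16]. They state that ferromagnetic Ising correlations and their covariances are nonnegative. They also state that a correlation dominates the modulus of the same correlation in any model whose couplings and fields are no larger in modulus. Differentiating in $a$ gives two facts:

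- $\mathcal Z(a;\phi_{\partial\Omega})/\mathcal Z(a;r)$ is nonincreasing in each $a_v$;
- the mixed second derivatives of $\log\mathcal Z(a;r)$ are nonnegative.

By the second fact, the Gaussian law of $a$ satisfies the FKG inequality [16]. By the first fact and the choice of $r$, the true conditional law of $a$ has a nonincreasing density with respect to it. The true law is therefore stochastically smaller.

Given $a$, the edges follow the wired random-cluster law with couplings $c_e|\phi_v\phi_{v'}|/g$, conditioned on no connection between boundary vertices of opposite sign. This condition is a decreasing event, and the wired law increases with the couplings. Hence the crossing probability is at most its value for the Gaussian field.

For that field, the random-cluster expansion identifies the probability of no crossing with a ratio of partition functions (compare Ref. [17]). The numerator has the sign of the outer boundary reversed. The Gaussian crossing probability is therefore

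$$1-\exp\big[-r^2(Q_--Q_+)/2g\big].$$

Here $Q_\pm$ is the minimum of

$$Q(\psi)=\sum_ec_e(\psi_v-\psi_{v'})^2+\mu^2\delta\sum_{v\in\Omega}\psi_v^2$$

with value $1$ on the inner boundary and $\pm1$ on the outer one.

Let $\psi$ attain $Q_+$, so that $0\le\psi\le1$. Let $\zeta$ be a function of the distance from $z_i$ that falls linearly from $1$ to $-1$ between $4R/3$ and $5R/3$, and is constant elsewhere. Since $(\zeta^2-1)\psi$ vanishes on $\partial\Omega$, the Euler–Lagrange equation gives

$$Q_--Q_+\le Q(\zeta\psi)-Q(\psi)=\sum_ec_e\psi_v\psi_{v'}(\zeta_v-\zeta_{v'})^2 .$$

Each vertex contributing to this sum is the centre of a ball of radius $R/5$ inside $\Omega$. Lift that ball to $\mathbb Z^d\times\delta\mathbb Z$, with centred coordinates $y_0,\dots,y_d$. For small $c$, the function $\sum_j\cosh(cy_j)/\cosh(cR/5)$ is a supersolution of the Euler–Lagrange equation, and it is at least $1$ on the boundary of the ball. The maximum principle gives $\psi_v\le Ce^{-cR}$, with a smaller $c$.

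Also $c_e(\zeta_v-\zeta_{v'})^2\le C\delta$ on both kinds of edge. Hence

$$Q_--Q_+\le CR^d\min(b,R)\,e^{-cR}.$$

Since $\min(b,R)/g\le2R/\eta$, this proves (14).

**Step 4: conclusion.** For small $\eta$, the bases in (13) and (14) are at most $e^{-c/\eta}$. At least half of the leaves are of one kind. Summing over trees and subsets gives

$$\mathbb P\big(\mathcal S\cap E_n(z)\big)\le2\,(2C)^{2^n}e^{-c2^{n-1}/\eta}\le2^{-2^n}.$$

A connection over a distance greater than $2R_n$ implies $E_n$. Since $\log2/\log100>1/7$, inequality (11) completes the proof of Theorem 1. ∎

### E. Competition between the Nambu-Goldstone and Higgs entropies

**Lemma.** *We have $|\Delta|\le C\eta$ and $|\sigma|\le C$, with $\sigma(\tau)\ge c\tau^d$ for small $\tau$. Also $m_*>\sqrt N m_0$.*

*If $m_H<m_*$, then $\sigma>0$ on $(0,\infty]$.*

*If $m_H>m_*$, then $\sigma(\infty)<0$, the function $\sigma$ has a unique zero $\tau_K\in(0,\infty)$, this zero is simple, and $\Delta\ge c\eta$.*

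*Proof.* Define

$$P(t)=\int_ke^{-t\hat k^2},\qquad\Phi(t)=N-1+e^{-tm_H^2}-Ne^{-tm_0^2},\qquad\Theta(x)=\sum_{n\in\mathbb Z}e^{-n^2x}.$$

The product formula for $\sinh$, together with $\log(\beta/\alpha)=\int_0^\infty(e^{-t\alpha}-e^{-t\beta})\,dt/t$, gives

$$D(\tau)=-\frac\tau2\int_0^\infty P(t)\Phi(t)\,\Theta(4\pi^2\tau^2t)\,\frac{dt}t,\tag{15}$$

$$\sigma(\tau)=\frac12\int_0^\infty P(t)\Phi(t)\,\kappa(4\pi^2\tau^2t)\,\frac{dt}t,\tag{16}$$

where $\kappa=\Theta+2x\Theta'$. By Poisson summation, with $y=\pi^2/x$,

$$\kappa(x)=1+2\sum_{n\ge1}(1-2n^2x)e^{-n^2x}=\frac4{\sqrt\pi}\,y^{3/2}\sum_{j\ge1}j^2e^{-j^2y}>0 .$$

We first show that $\log\kappa$ has a negative second derivative in $\log x$. This is related to the log-concavity of theta kernels [18], but a direct proof is short.

For $x\ge3$, put $z_n=n^2x$. Then

$$(x\partial_x)^2\kappa=-2\sum_{n\ge1}z_n(2z_n-1)(z_n-3)e^{-z_n}<0,$$

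which suffices because $\kappa>0$.

For $x\le3$ we have $y>3$. Give $j\ge1$ a probability proportional to $j^2e^{-j^2y}$. The second derivative in question equals $y^2\operatorname{Var}(j^2)-y\,\mathbb E(j^2)$. It is negative, because

$$y\operatorname{Var}(j^2)\le y\sum_{j\ge2}j^2(j^2-1)^2e^{-(j^2-1)y}\le3\,(36e^{-9}+576e^{-24}+\cdots)<1\le\mathbb E(j^2).$$

Since $\kappa(\infty)=1$, concavity also shows that $\kappa$ increases to $1$.

Poisson summation also gives

$$\max\big(1,\sqrt{\pi/x}\big)\le\Theta(x)\le1+\sqrt{\pi/x}.$$

Now $\Phi(t)=O(t)$ near $0$ and $P(t)=O(t^{-d/2})$ at infinity. So (15) and (16) yield $|\Delta|\le C\eta$ and $|\sigma|\le C$.

For small $\tau$, the massless modes with $|k|\le\tau$ contribute at least $c\tau^d$ to $s_o$, while $s_d$ is exponentially small. Hence $\sigma\ge c\tau^d$. At the other end,

$$\sigma(\infty)=\frac12\int_0^\infty P\Phi\,\frac{dt}t=\frac12\int_k\log\frac{(\hat k^2+m_0^2)^N}{(\hat k^2)^{N-1}(\hat k^2+m_H^2)} .\tag{17}$$

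This decreases strictly in $m_H$, tends to $-\infty$, and vanishes exactly at $m_*$.

Suppose $m_H^2\le Nm_0^2$. Strict convexity of the exponential gives $\Phi>0$, so $\sigma>0$ on $(0,\infty]$. In particular, $m_*>\sqrt Nm_0$.

Suppose instead that $m_H^2>Nm_0^2$. Then $\Phi(0)=0$, $\Phi(\infty)=N-1$, and $\Phi'$ changes sign once, from negative to positive. Hence $\Phi$ changes sign once in the same direction, at some $t_0$. By the concavity just proved,

$$\partial_\tau\,\frac{\kappa(4\pi^2\tau^2t)}{\kappa(4\pi^2\tau^2t_0)}$$

has the sign of $t_0-t$, which is opposite to the sign of $\Phi(t)$. By (16), the ratio $\sigma(\tau)/\kappa(4\pi^2\tau^2t_0)$ has a strictly negative derivative. It is positive for small $\tau$ and tends to $\sigma(\infty)$. So it has a zero exactly when $m_H>m_*$, and that zero is unique and simple.

Finally, let $m_H>m_*$. Since $\Theta$ is decreasing, (15) and the sign pattern of $\Phi$ give

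$$D(\tau)>\tau|\sigma(\infty)|\,\Theta(4\pi^2\tau^2t_0)\ge c(1+\tau).\qquad∎\tag{18}$$

### F. The Kauzmann point

Fix $g$. By the Gibbs variational principle, the pair $(s,w)$ of any limit of Gibbs states at $(T,\lambda)$, or of any mixture of such limits, satisfies

$$f(T',\lambda')\le f(T,\lambda)-s(T'-T)-w(\lambda'-\lambda).\tag{19}$$

**Entropies at coexistence.** An oscillator of frequency $\omega$ has specific heat at most $\min(1,CT/g\omega)$, and $\int_k(\hat k^2)^{-1/2}$ is finite. Therefore $|\partial_T^2f_o|$ and $|\partial_T^2f_d|$ are at most $C/\eta$.

Consider an ordered coexisting state. By (10), $w=1+O(\eta^{3/4})$. In (19) take

$$h=\eta^{5/4},\qquad T'=T\pm h,\qquad\lambda'=\lambda_c+h\sup|\sigma| .$$

At both points, the minimum in (8) equals its ordered branch up to $O(\eta^{3/2})$. We obtain

$$\pm(s-s_o)\,h\le C\big(h^2/\eta+h\eta^{3/4}+\eta^{3/2}\big),$$

so $s=s_o+O(\eta^{1/4})$. If $T\le h$, only the upper sign is available. In that case $s\ge0$ and $s_o\le CT/\eta$ supply the lower bound.

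For a disordered state, $w=O(\eta^{3/4})$. The choice $\lambda'=\lambda_c-h\sup|\sigma|$ gives $s=s_d+O(\eta^{1/4})$ in the same way. This proves Theorem 2(a).

By the Lemma, $\sigma\ge c\min(\tau^d,1)$ if $m_H<m_*$, and $|\sigma|\ge c\min(\tau^d,|\tau-\tau_K|,1)$ if $m_H>m_*$. These bounds prove part (c) and the last statement of part (b).

**Location.** Let $m_H>m_*$. By the Lemma and Theorem 1, $c\eta\le\lambda_c\le C\eta$ for small $\eta$. Fix a small $\lambda>0$. The set $\{(g,T):\lambda_c(g,T)\le\lambda\}$ is nonempty and lies in $\eta\le C\lambda$. By continuity it contains a point $(g_K,T_K)$ at which $g$ is largest.

If $\lambda_c(g_K,T)<\lambda$ for some $T$, then $g$ could be increased. Hence $T_K$ minimizes $\lambda_c(g_K,\cdot)$, and the minimum equals $\lambda$. Comparing with the temperature $\tau_Kg_K$ gives

$$g_KD(T_K/g_K)-C\lambda^{3/2}\le\lambda\le g_KD(\tau_K)+C\lambda^{3/2}.$$

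By the Lemma, $\tau_K$ is the unique global minimum of $D$, and $D''(\tau_K)>0$. The two inequalities therefore give $g_KD(\tau_K)=\lambda+O(\lambda^{3/2})$ and $T_K/g_K=\tau_K+O(\lambda^{1/4})$. This is (3), and in particular $T_K>0$.

**Exact equality of the entropies.** Let $s_-\le s_+$ be the one-sided values of $-\partial_Tf$ at $(g_K,T_K,\lambda)$. By (19), every coexisting state there has its entropy in $[s_-,s_+]$.

Because $T_K$ minimizes $\lambda_c(g_K,\cdot)$, both points $(T_K\pm t,\lambda-t^2)$ lie on the disordered side for small $t>0$. Let $s_t$ be the entropy of a limiting Gibbs state at $(T_K+t,\lambda-t^2)$. Apply (19) at that point, with $(T',\lambda')=(T_K,\lambda)$. Since $f$ is locally Lipschitz,

$$s_t\ge\frac{f(T_K,\lambda)-f(T_K+t,\lambda-t^2)}t=s_++o(1).$$

Letting $t\to0$ produces a disordered coexisting state of entropy $s_+$. The points $(T_K-t,\lambda-t^2)$ likewise produce one of entropy $s_-$.

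Mixtures of these two states realize every entropy in $[s_-,s_+]$, including that of any ordered coexisting state. No mixing is needed if $s_-=s_+$. This completes the proof of Theorem 2. ∎

The two states also have the same energy per site, $f+T_Ks$. The latent heat is thus exactly zero, while the order parameter jumps from zero to nearly one.

## III. Conclusions and Outlook

For $m_H>m_*$ and a small fixed $\lambda>0$, the phase boundary in the $(g,T)$ plane is given to leading order by $gD(T/g)=\lambda$. It runs from a classical melting point at $T\simeq\lambda/|\sigma(\infty)|$ to a first-order quantum transition at $g\simeq\lambda/D(0)$. Between them it reaches its largest $g$ at the Kauzmann point (3). By (18), this point lies below the classical melting temperature. Below it, the Nambu-Goldstone modes give the ordered phase the larger entropy, and melting is inverse. Above it, the stiff Higgs mode reverses the balance.

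This establishes, in a short-range quaternion model in three and four dimensions, the finite-temperature first-order point of equal entropies anticipated in Ref. [3]. It also corrects the proposed mechanism within this class of models:

1. First-order character does not force a positive temperature, since the transition persists at $T=0$.
2. Topology does not decide whether the entropies cross. The manifold of minima changes from a sphere to a point for every admissible $u$, on both sides of the threshold (2).
3. Softening the Higgs mode removes the crossing. By (16), $\sigma$ increases as $m_H$ decreases, so $\tau_K$ rises, and it diverges as $m_H\downarrow m_*$.

The results concern weak fluctuations, and $m_H$ is the curvature of the potential rather than a spectral pole. They leave open the borderline case $m_H=m_*$ and the sign of the entropy difference for $T/g<C\eta^{1/(4d)}$. They locate all other Kauzmann points within $O(\eta^{1/4})$ of $\tau_K$ without proving exact uniqueness. Rigid rotors, and the relation of this Kauzmann point to the configurational entropy of a structural glass, remain open problems.

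## References

1. W. Kauzmann, Chem. Rev. **43**, 219 (1948).
2. F. H. Stillinger, P. G. Debenedetti and T. M. Truskett, J. Phys. Chem. B **105**, 11809 (2001).
3. C. S. Gorham and D. E. Laughlin, arXiv:1909.12368 (2019).
4. C. Gorham Holden and A. Farag Ali, J. Phys.: Condens. Matter **38**, 495703 (2026); arXiv:2612.32590.
5. W. Driessler, L. Landau and J. F. Perez, J. Stat. Phys. **20**, 123 (1979); A. Kargol, Y. Kondratiev and Y. Kozitsky, arXiv:0710.2303; J. Wojtkiewicz, W. Pusz and P. Stachura, arXiv:1507.03079.
6. A. Kargol and Y. Kozitsky, arXiv:math-ph/0611017.
7. R. L. Dobrushin and S. B. Shlosman, Selecta Math. Soviet. **1**, 317 (1981); A. C. D. van Enter and S. B. Shlosman, Phys. Rev. Lett. **89**, 285702 (2002).
8. M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003).
9. M. Biskup, L. Chayes and S. Starr, Commun. Math. Phys. **269**, 611 (2007).
10. N. Schupper and N. M. Shnerb, Phys. Rev. E **72**, 046107 (2005); A. Crisanti and L. Leuzzi, arXiv:cond-mat/0504677; S. Prestipino, arXiv:cond-mat/0701369.
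11. T. R. Kirkpatrick and D. Belitz, arXiv:1504.00644.
12. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, ibid. **62**, 1 (1978).
13. R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988); R. C. Brower and P. Tamayo, Phys. Rev. Lett. **62**, 1087 (1989).
14. B. Ráth, arXiv:1407.8460.
15. P. Lammers and S. Ott, Probab. Theory Relat. Fields **188**, 63 (2024).
16. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, ibid. **22**, 89 (1971).
17. T. Lupu and W. Werner, Probab. Theory Relat. Fields **171**, 775 (2018).
18. M. W. Coffey and G. Csordas, Math. Comp. **82**, 2265 (2013).
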